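\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mor}{\underline{\operatorname{Mor}}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}
\baselineskip=15pt

\title[Homomorphisms induced by ample hypersurfaces]{Homomorphisms of
fundamental group schemes induced by ample hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $D$ be a reduced ample divisor on a normal projective variety $X$
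of dimension at least two over an algebraically closed field of
characteristic $p>0$. We prove that if $D$ moves in a pencil, then the
image of the fundamental group scheme of $D$ in that of $X$ has index
$1$, $2$ or $\infty$, and that index $2$ occurs only when $p=2$. No
condition on the degree of $D$ is needed. For $p$ odd, we determine all
homomorphisms with finite kernel and image of finite index that are
induced by a smooth hyperplane section of a smooth variety of a given
dimension $n\geq 3$. For every $p$, we show that a homomorphism of
finite group schemes is induced by a smooth ample divisor in dimension
$n$ if and only if it is bijective on connected components.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. Let
$D$ be a reduced ample Cartier divisor on a normal projective variety
$X$ over $k$, and let $x_0$ be a $k$--point of $D$. Grothendieck's
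Lefschetz theorem says that the homomorphism of \'etale fundamental
groups $\pi_1(D,x_0)\to\pi_1(X,x_0)$ is onto when $\dim X\geq 2$, and
bijective when $X$ is smooth and $\dim X\geq 3$ \cite{SGA2}.

Nori's fundamental group scheme $\pi(X,x_0)$ is the profinite group
scheme that classifies pointed torsors over $X$ under all finite group
schemes, \'etale or not \cite{No1}, \cite{No2}. Its representations
are the essentially finite vector bundles, and its group of connected
components is $\pi_1(X,x_0)$. The inclusion of $D$ induces a
homomorphism
\begin{equation}\label{rho}
\rho\,:\,\pi(D,x_0)\,\longrightarrow\,\pi(X,x_0)\, .
\end{equation}

Biswas and Holla proved that $\rho$ satisfies the Lefschetz theorem
when $X$ and $D$ are smooth and $D$ has sufficiently large degree. They
also showed that $\rho$ is not surjective (faithfully flat) when
$H^1(X,\cO_X(-D))\neq 0$ \cite{BH}. Further theorems for divisors of
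large degree are due to Mehta \cite{Me}, Langer \cite{La}, Cotner and
Zavyalov \cite{CZ}, and Biswas, Kumar and Parameswaran \cite{BKP}.
Langer also treated arbitrary smooth ample divisors on varieties that
lift modulo $p^2$, and Li and Tian gave general Tannakian criteria
\cite{LT}.

These results leave two questions open. Does any part of the Lefschetz
theorem survive with no assumption on the degree or on liftability?
And which homomorphisms actually occur as $\rho$? The following theorem
addresses both. The \textit{index} of a closed subgroup scheme
$H\subset G$ is the dimension of the space $k[G]^H$ of invariant
functions.

\begin{theorem}\label{thm0}
\mbox{}
\begin{enumerate}
\item Let $X$ and $D$ be as above, with $\dim X\geq 2$ and
$\dim H^0(X,\cO_X(D))\geq 2$. Then the image of $\rho$ has index $1$,
$2$ or $\infty$. The index can be $2$ only if $p=2$.

\item Assume that $p$ is odd, and fix $n\geq 3$. Let
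$\varphi:H\to G$ be a homomorphism of profinite group schemes with
finite kernel and with image of finite index. Then $\varphi$ is
isomorphic to $\rho$ for some smooth hyperplane section of a smooth
projective variety of dimension $n$ if and only if $\varphi$ is
surjective, its kernel is connected, and $G$ is the fundamental group
scheme of some smooth projective variety.

\item Let $p$ be arbitrary, and fix $n\geq 3$. A homomorphism of finite
group schemes is isomorphic to $\rho$ for some smooth ample divisor on
a smooth projective variety of dimension $n$ if and only if it is
bijective on connected components.
\end{enumerate}
\end{theorem}

Part (1) is a Lefschetz theorem without a degree bound. For instance,
if $p$ is odd and $\pi(X,x_0)$ is finite or commutative, then $\rho$ is
surjective for every reduced hyperplane section in every projective
embedding of $X$, and Kodaira vanishing holds for $H^1$ (Corollary
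\ref{cor1}). Part (3) says that for finite group schemes and arbitrary
ample divisors, Grothendieck's theorem is the only constraint. Part (2)
says that for hyperplane sections, part (1) is the only further
constraint. We show by examples that index $2$, infinite index and
infinite kernel all occur for hyperplane sections. We do not classify
the homomorphisms that occur in these three cases.

Parts (2) and (3) use the Godeaux--Serre method \cite{Se}. This method
was applied to non-reduced group schemes by Raynaud \cite{Ra}, and to
classifying stacks in \cite{ABM}. Bassan recently used it to realize
every finite group scheme as a fundamental group scheme \cite{Ba}. To
realize a homomorphism, we apply it to a finite group scheme that
degenerates along a divisor.

Part (1) is Theorem \ref{thm1}. Parts (2) and (3) are established in
Theorem \ref{thm2} and Theorem \ref{thm3}. Section \ref{sec.st}
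explains how to pass from stacks to varieties, Section \ref{sec.ex}
contains the examples, and Section \ref{sec.deg} constructs the
degeneration.

\section{Fundamental group scheme and a pencil of hypersurfaces}
\label{sec.pen}

Varieties are assumed to be integral, and $F$ denotes the absolute
Frobenius morphism. We omit the base point when it plays no role.

Let $Y$ be a reduced connected proper scheme over $k$, and let $K$ be a
finite group scheme. Homomorphisms $\pi(Y)\to K$ correspond to pointed
$K$--torsors $P\to Y$. Such a homomorphism is surjective if and only if
$H^0(P,\cO_P)=k$ \cite[Chapter II, Proposition 3]{No2}. It follows that
the vector bundle $E_V$ associated to a representation $V$ of $\pi(Y)$
satisfies
\begin{equation}\label{inv}
H^0(Y,\,E_V)\,=\,V^{\pi(Y)}\, .
\end{equation}

In this section $X$ is a normal projective variety with $\dim X\geq 2$,
$L$ is an ample line bundle on $X$, and $\pi=\pi(X,x_0)$. Set
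$$
\mathcal R\,:=\,\varinjlim\, \cO_P\, ,
$$
where $P\to X$ runs over the torsors attached to the finite quotients
of $\pi$. This is the flat $\cO_X$--algebra associated to the regular
representation $k[\pi]$. The group scheme $\pi$ acts on it by
$\cO_X$--algebra automorphisms. Up to isomorphism, $\mathcal R$ does
not depend on $x_0$.

\begin{lemma}\label{lem1}
We have $H^0(X,\mathcal R)=k$ and $H^1(X,\mathcal R)=0$.
\end{lemma}

\begin{proof}
The first equality follows from Eqn. \eqref{inv}. A class in
$H^1(X,\mathcal R)$ comes from an extension
$$
0\,\longrightarrow\,\cO_P\,\longrightarrow\,E\,\longrightarrow\,
\cO_X\,\longrightarrow\,0\, .
$$
There are an integer $e$ and a connected \'etale Galois cover $X'\to X$
on which $(F^e)^*\cO_P$ is trivial. Every element of $H^1(X',\cO_{X'})$
is the sum of a class killed by a power of $F$ and a linear combination
of classes fixed by $F$. The fixed classes vanish on Artin--Schreier
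covers. So after enlarging $e$ and $X'$, the bundle $(F^e)^*E$ is
trivial on $X'$. This implies that $E$ is essentially finite
\cite[Proposition 2.3]{BH}. The extension therefore comes from an
extension of representations of $\pi$. Since $k[\pi]$ is an injective
representation, the push-out of the extension to $\mathcal R$ splits.
\end{proof}

\begin{lemma}\label{lem2}
Put $W:=H^1(X,\mathcal R\otimes L^{-1})$. For every $D\in|L|$ there is
an exact sequence
\begin{equation}\label{seqD}
0\,\longrightarrow\,k\,\longrightarrow\,H^0(D,\,\mathcal R|_D)
\,\longrightarrow\,W\,\longrightarrow\,0\, .
\end{equation}
If $D$ is reduced and contains $x_0$, then the image of $\rho$ has
index $1+\dim W$.
\end{lemma}

\begin{proof}
Tensor $0\to L^{-1}\to\cO_X\to\cO_D\to 0$ with $\mathcal R$ and apply
Lemma \ref{lem1}. The constants inject into $H^0(D,\mathcal R|_D)$, so
$H^0(X,\mathcal R\otimes L^{-1})=0$, and we get Eqn. \eqref{seqD}. The
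divisor $D$ is connected because it is ample. If it is reduced, Eqn.
\eqref{inv} shows that evaluation at $x_0$ identifies
$H^0(D,\mathcal R|_D)$ with $k[\pi]^{\pi(D,x_0)}$.
\end{proof}

We will use the following fact. If $G$ is a finite group scheme and
$R\subset k[G]$ is a subalgebra stable under translation by $G$, then
$\Spec R$ is a homogeneous space of $G$. Indeed, the orbit of the image
of the identity is a closed subscheme of $\Spec R$, and it is
schematically dense. In particular $G\to\Spec R$ is faithfully flat.
Since $k[G]$ is Gorenstein, so is $R$.

\begin{theorem}\label{thm1}
Assume that $\dim H^0(X,L)\geq 2$, and let $D\in|L|$ be reduced. If the
image of $\rho$ has finite index, then either $\rho$ is surjective, or
$p=2$ and the index is $2$.
\end{theorem}

\begin{proof}
Let the index be $m+1$, so that $\dim W=m$. Choose a pencil
$\{D_s\}_{s\in\PP^1}$ in $|L|$ that contains $D$. Its base locus is
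nonempty, since $L$ is ample and $\dim X\geq 2$. By Lemma \ref{lem2}
the index does not depend on the base point, so we take $x_0$ in the
base locus.

Let $\mathcal D\subset X\times\PP^1$ be the total space of the pencil.
Its ideal sheaf is $L^{-1}\boxtimes\cO(-1)$. Let $\mathcal A$ be the
direct image on $\PP^1$ of the pull back of $\mathcal R$ to
$\mathcal D$. It is a sheaf of algebras with an action of $\pi$. As in
Lemma \ref{lem2}, we have an exact sequence
\begin{equation}\label{seqA}
0\,\longrightarrow\,\cO_{\PP^1}\,\longrightarrow\,\mathcal A
\,\longrightarrow\,W\otimes\cO_{\PP^1}(-1)\,\longrightarrow\,0\, .
\end{equation}
Thus $\mathcal A$ is a vector bundle of rank $m+1$ and degree $-m$.
Comparing Eqn. \eqref{seqA} with Eqn. \eqref{seqD}, we see that its
fiber $\mathcal A_s$ is $H^0(D_s,\mathcal R|_{D_s})$.

Restriction to $\{x_0\}\times\PP^1\subset\mathcal D$ gives an
equivariant homomorphism of algebras
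$\mathcal A\to k[\pi]\otimes\cO_{\PP^1}$. It is injective on the fiber
corresponding to $D$, hence injective. As $\mathcal A$ is coherent,
\begin{equation}\label{incl}
\mathcal A\,\subset\,k[G]\otimes\cO_{\PP^1}
\end{equation}
for some finite quotient $G$ of $\pi$. Let $P\to X$ be the
corresponding torsor. Since $\pi$ acts on $\mathcal A$ through $G$, the
local sections of $\mathcal A$ are functions on $P\times_X\mathcal D$,
and $\mathcal A_s$ consists of functions on $P\times_XD_s$.

We first show that $\mathcal A$ is a subbundle in Eqn. \eqref{incl}.
Let $\mathcal A'$ be its saturation, which is again a $G$--stable sheaf
of subalgebras. Put
$$
R\,:=\,H^0(\PP^1,\,\mathcal A')\,\subset\,k[G]\, .
$$
Choose a nonempty finite set $\Sigma\subset\PP^1$ outside which
$\mathcal A'=\mathcal A$. The complement $X^\circ$ of
$\bigcup_{s\in\Sigma}D_s$ in $X$ is an open subset of $\mathcal D$
lying over $\PP^1\setminus\Sigma$. So the elements of $R$ are functions
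on $P|_{X^\circ}$, and we get an equivariant morphism
$P|_{X^\circ}\to\Spec R$. Such a morphism is a section over $X^\circ$
of the finite $X$--scheme $(P\times\Spec R)/G$. Since $X$ is normal,
the section extends to $X$. The resulting equivariant morphism
$P\to\Spec R$ is constant, because $H^0(P,\cO_P)=k$. Hence the
homogeneous space $\Spec R$ has a fixed point, and so $R=k$.

Evaluation at the identity of $G$ gives a decomposition
$\mathcal A'=\cO_{\PP^1}\oplus\mathcal I$, where $\mathcal I$ is an
ideal of rank $m$. We have just shown that $H^0(\PP^1,\mathcal I)=0$.
So $\mathcal I$ is a sum of line bundles of negative degree, and
$\deg\mathcal A'\leq -m=\deg\mathcal A$. Therefore
$\mathcal A'=\mathcal A$.

Consequently every fiber $\mathcal A_s$ is a $G$--stable subalgebra of
$k[G]$, and hence is Gorenstein. By Nakayama's lemma, the dual bundle
$\mathcal A^*$ is an invertible $\mathcal A$--module.

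Let $G^0$ be the identity component of $G$. The connected \'etale cover
$P/G^0$ of $X$ is irreducible, so the inverse image of $D_s$ in it is
connected. Hence $P\times_XD_s$ is connected and $\mathcal A_s$ is a
local ring. This has two consequences. The ideal $\mathcal I$ is
nilpotent. Also $\Spec\mathcal A_s$ is a homogeneous space of $G^0$, so
$m+1$ is a power of $p$.

Now $\lambda:=\mathcal A^*/\mathcal I\mathcal A^*$ is a line bundle on
$\PP^1$. The finite filtration of $\mathcal A^*$ by the subsheaves
$\mathcal I^j\mathcal A^*$ has successive quotients
$(\mathcal I^j/\mathcal I^{j+1})\otimes\lambda$. Adding up the degrees,
we obtain
$$
2m\,=\,\deg\mathcal A^*-\deg\mathcal A\,=\,(m+1)\deg\lambda\, .
$$
So $m+1$ divides $2$. Since $m+1$ is a power of $p$, the theorem
follows.
\end{proof}

\begin{corollary}\label{cor1}
Let $L$ and $D$ be as in Theorem \ref{thm1}. Assume that $p$ is odd and
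that $\pi(X)$ is finite or commutative. Then $\rho$ is surjective, and
$H^1(X,E\otimes L^{-1})=0$ for every essentially finite vector bundle
$E$ on $X$.
\end{corollary}

\begin{proof}
For surjectivity we only need to check that the index is finite when
$\pi(X)$ is commutative. The Cartier dual of any finite quotient of the
cokernel of $\rho$ embeds in the kernel of
$\operatorname{Pic}^\tau_X\to\operatorname{Pic}_D$. This kernel is
proper, because $X$ is normal. It has no nonzero torsion point of order
prime to $p$, because $\pi_1(D)\to\pi_1(X)$ is onto. So the kernel is
finite, and its order bounds the index.

Lemma \ref{lem2} now gives $W=0$. Embed $E$ in a sum of copies of
$\mathcal R$. The quotient is a union of essentially finite bundles, so
its tensor product with $L^{-1}$ has no nonzero section. Hence
$H^1(X,E\otimes L^{-1})$ embeds in a sum of copies of $W$.
\end{proof}

\section{Some results on stacks}\label{sec.st}

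The purpose of this section is to reduce the construction of pairs
$(X,D)$ to the construction of suitable stacks.

\begin{definition}
An algebraic stack $\mathcal X$ over $k$ will be called
\textit{admissible} if it is smooth and connected and there is a finite
flat surjective morphism to $\mathcal X$ from a projective scheme. A
morphism of stacks will be called a \textit{$\pi$--equivalence} if, for
every finite group scheme $K$, pull back along it is an equivalence
between the groupoids of $K$--torsors.
\end{definition}

The next lemma is proved by Cartier descent, as are the main theorems
of \cite{BH}.

\begin{lemma}\label{ci}
Let $f:\mathcal Y\to\mathcal X$ be a morphism of smooth algebraic
stacks over $k$. Assume that, locally in the smooth topology of
$\mathcal X$, it has the form $Y\to S$, where $Y\subset\PP^N_S$ is
defined by $c\leq N-2$ forms of positive degree and has fibers of
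dimension $N-c$. Then $f_*\cO_{\mathcal Y}=\cO_{\mathcal X}$, and $f$
is a $\pi$--equivalence.
\end{lemma}

\begin{proof}
We work over a smooth affine variety $S$ as in the statement. Note that
$Y$ is smooth over $k$, although the fibers of $Y\to S$ may be
singular. The Koszul complex gives
$$
H^0(Y,\cO_Y)=H^0(S,\cO_S)\, ,\qquad H^i(Y,\cO_Y(-j))=0
\quad (i\leq 1,\ j>0)\, .
$$
In particular $f^*$ is fully faithful on vector bundles, and hence on
torsors. The conormal bundle $\mathcal N$ of $Y$ is a sum of bundles
$\cO_Y(-j)$ with $j>0$. So the conormal sequence and the Euler sequence
give
\begin{equation}\label{forms}
H^0(Y,\Omega_Y)=H^0(S,\Omega_S)\, ,\qquad H^0(Y,\Omega_Y(-j))=0
\quad(j>0)\, .
\end{equation}
Thus $\bigwedge^2\mathcal N$, $\mathcal N\otimes\Omega_Y$ and
$F^*\mathcal N$ have no nonzero sections. It follows that the maps
\begin{equation}\label{inj}
H^0(S,\Omega^2_S)\to H^0(Y,\Omega^2_Y)\, ,\qquad
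H^0(S,F^*\Omega_S)\to H^0(Y,F^*\Omega_Y)
\end{equation}
are injective.

Suppose that $E$ is a vector bundle on $Y$ with $F^*E$ trivial. By Eqn.
\eqref{forms}, the Cartier connection on $F^*E$ is the pull back of a
connection on the trivial bundle over $S$. By Eqn. \eqref{inj}, the
curvature and the $p$--curvature of the latter vanish. Cartier's
theorem \cite[Theorem 5.1]{Ka} then shows that $E$ is the pull back of
a vector bundle on $S$. By induction, the same holds locally on $S$
whenever $(F^e)^*E$ is trivial for some $e$.

Now let $P\to\mathcal Y$ be a $K$--torsor, and regard $E=\cO_P$ as a
vector bundle. The closed fibers of $Y\to S$ are complete intersections
of dimension at least two, so they are simply connected
\cite[X, 3.4 and XII, 3.5]{SGA2}. By proper base change, the \'etale
cover $P/K^0$ becomes trivial after passing to an \'etale cover of $S$.
Then $(F^e)^*E$ is trivial for large $e$. By the previous paragraph,
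$f_*E$ is a vector bundle on $\mathcal X$ and $f^*f_*E=E$. The algebra
structure and the action of $K$ descend by full faithfulness. Since $f$
is faithfully flat, they define a torsor on $\mathcal X$.
\end{proof}

The following is a form of the Godeaux--Serre construction. The idea of
cutting down a projective bundle over a stack is due to Kresch and
Vistoli \cite{KV}.

\begin{proposition}\label{approx}
Let $\mathcal X$ be an admissible stack and
$\mathcal D\subset\mathcal X$ a smooth connected divisor. Let $n\geq 3$
and $b>2n$, and let $g:\mathcal X\to\PP^b$ be a flat morphism. Then
there are a smooth projective variety $X$ of dimension $n$ and a
morphism $f:X\to\mathcal X$ such that:
\begin{enumerate}
\item $D:=f^{-1}(\mathcal D)$ is a smooth connected divisor;
\item $X\to\mathcal X$ and $D\to\mathcal D$ are $\pi$--equivalences;
\item $g\circ f$ is finite, and it is a closed immersion if $g$ is
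smooth.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u:V\to\mathcal X$ be a finite flat cover by a projective scheme,
and put $\delta=\dim\mathcal X=\dim V$. The stabilizer of a point of
$\mathcal X$ acts freely on the fiber of $u$, hence faithfully on the
fiber of $u_*\cO_V$. Let $r$ be the rank of
$\mathcal W:=\cO_{\mathcal X}\oplus u_*\cO_V$, and fix
$m\geq r+2\delta+n$. Let $\mathcal P\to\mathcal X$ be the bundle of
lines in $\mathcal{H}om(\cO^{\oplus m},\mathcal W)$. Its fibers have
dimension $N=mr-1$.

Let $U\subset\mathcal P$ be the open substack of surjective
homomorphisms. Its complement has codimension $m-r+1$. An automorphism
of a point of $U$ acts on $\mathcal W$ by a scalar, and this scalar is
$1$ because of the summand $\cO_{\mathcal X}$. So $U$ has trivial
stabilizers.

The stack $\mathcal P$ is the quotient of the projective scheme
$V':=V\times_{\mathcal X}\mathcal P$ by a finite flat groupoid. By
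\cite[V, 4.1]{SGA3} it has a coarse quotient scheme $\overline U$,
which contains $U$ as an open subscheme, and $V'\to\overline U$ is
finite and surjective. Take an ample line bundle on $V'$. It is trivial
near each fiber of $V'\to\overline U$, so its norm to $\mathcal P$
descends to $\overline U$. The pull back of this norm to $V'$ is the
norm of an ample bundle on $V'\times_{\mathcal P}V'$, hence is ample
\cite[6.6.1]{EGA2}. Therefore $\overline U$ is projective. Fix a
projective embedding of it.

Let $Y$ be the intersection of $\overline U$ with
$c:=\delta+N-m+r$ general hyperplanes. Since $\overline U\setminus U$
has dimension less than $c$, we have $Y\subset U$. By Bertini's
theorem, $Y$ is smooth of dimension $m-r\geq n$, and
$Y_{\mathcal D}:=Y\times_{\mathcal X}\mathcal D$ is a smooth divisor on
it.

We claim that all fibers of $Y\to\mathcal X$ have dimension $N-c$. Note
that $N-c\geq\delta+n$. Choose the hyperplanes one at a time. At each
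step the fibers are parametrized by $V$, and their components map
finitely to $\overline U$ and have dimension greater than $\delta$.
Containing a given component therefore imposes more than $\delta$
conditions on a hyperplane. So a general hyperplane contains no
component of any fiber, which proves the claim. By Lemma \ref{ci}, $Y$
and $Y_{\mathcal D}$ are connected, and $Y\to\mathcal X$ and
$Y_{\mathcal D}\to\mathcal D$ are $\pi$--equivalences.

On a polarized smooth projective variety of dimension at least three,
every smooth hypersurface section of sufficiently large degree induces
an isomorphism of fundamental group schemes (\cite[Theorem 1.1]{BH};
see also \cite{La}). Cut $Y$ successively by general hypersurfaces of
sufficiently large degree until the dimension is $n$. The result $X$
satisfies (1) and (2).

It remains to prove (3). As $U\to\PP^b$ is flat, the pairs of distinct
points of $U$ lying in one fiber form a family of dimension at most
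$2\dim U-b$. If $g$ is smooth, the same bound holds for all subschemes
of length two contained in a fiber. Containing a subscheme of length
two imposes two conditions on a very ample linear system. So each of
our general cuts lowers the dimension of the family by at least two.
Since $2n-b<0$, no member of the family lies in $X$. Hence $g\circ f$
is injective, and it is a closed immersion when $g$ is smooth.
\end{proof}

\begin{remark}\label{rem.st}
The construction of $Y$ does not use $\mathcal D$ or $g$. So every
admissible stack $\mathcal X$ receives a $\pi$--equivalence $f$ from a
smooth projective variety, with $f_*\cO=\cO$. Hence $\mathcal X$ has a
fundamental group scheme $\pi(\mathcal X)$, and the facts recalled at
the start of Section \ref{sec.pen} hold for it.
\end{remark}

\begin{lemma}\label{wps}
Let $\mathcal B$ be a weighted projective stack of dimension $b\geq 2$.
Then $\mathcal B$ is admissible and $\pi(\mathcal B)$ is trivial.
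\end{lemma}

\begin{proof}
Raising each coordinate to the power given by its weight defines a
finite flat morphism $u:\PP^b\to\mathcal B$ with $u^*\cO(1)=\cO(1)$.
The bundle $u_*\cO$ is the sum of $\cO_{\mathcal B}$ and of line
bundles $\cO(-j)$ with $j>0$. Let $P\to\mathcal B$ be a torsor under a
finite group scheme, and put $E=\cO_P$. By Lemma \ref{ci}, $u^*E$ is
trivial. Hence $H^0(\mathcal B,E(-j))=0$ for $j>0$, and the projection
formula gives $H^0(\mathcal B,E)=H^0(\PP^b,u^*E)$. So $E$ is trivial.
Then $P=\mathcal B\times\Spec H^0(P,\cO_P)$, which has a section.
\end{proof}

Let $\mathcal S$ be an admissible stack with trivial fundamental group
scheme, and let $\mathcal G$ be a finite flat group scheme over
$\mathcal S$. The classifying stack $B\mathcal G$ is smooth over
$\mathcal S$ and admissible. A pointed $K$--torsor on it is a
homomorphism from $\mathcal G$ to the automorphism group of the trivial
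$K$--torsor on $\mathcal S$. Thus
\begin{equation}\label{BG}
\Hom(\pi(B\mathcal G),\,K)\,=\,
\Hom_{\mathcal S}(\mathcal G,\,K\times\mathcal S)\, .
\end{equation}

\section{Two examples}\label{sec.ex}

Fix $n\geq 3$ and $b\geq 2n+2$. For a vector bundle $\mathcal V$ on
$\PP^b$, let $\alpha(\mathcal V)$ be the kernel of the relative
Frobenius homomorphism of the additive group of $\mathcal V$. For line
bundles, torsors under these group schemes were used by Ekedahl to
study the failure of Kodaira vanishing \cite{Ek}. A homomorphism
$\alpha(\mathcal V)\to K$ is the same as a homomorphism of restricted
Lie algebras $\mathcal V\to\operatorname{Lie}(K)\otimes\cO$, where
$\mathcal V$ has zero bracket and zero $p$--th power map
\cite[VII$_{\rm A}$, 7.2]{SGA3}.

Apply Proposition \ref{approx} to $B\alpha(\mathcal V)\to\PP^b$ and to
the inverse image of a hyperplane $\PP^{b-1}$. We obtain a smooth
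variety $X\subset\PP^b$ of dimension $n$ with a smooth hyperplane
section $D$. Their fundamental group schemes are given by Eqn.
\eqref{BG}.

\begin{example}\label{ex1}
Take $\mathcal V=\cO(-1)$. Then $\Hom(\pi(X),\alpha_p)$ is the space of
linear forms on $\PP^b$, and the equation of the hyperplane gives a
nonzero homomorphism that vanishes on $\pi(D)$. So $\rho$ is not
surjective. If $p$ is odd, Theorem \ref{thm1} shows that the index is
infinite.

If $p=2$, a homomorphism $\pi(X)\to K$ is a linear form
$v=\sum_{i=0}^bv_iz_i$ with $v_i\in\operatorname{Lie}(K)$ and
$$
0\,=\,v^{[2]}\,=\,\sum_iv_i^{[2]}z_i^2+\sum_{i<j}[v_i,v_j]z_iz_j\, .
$$
Hence $\rho$ is the inclusion $\alpha_2^{b}\subset\alpha_2^{b+1}$,
which has index $2$. So all three values in Theorem \ref{thm0}(1)
occur.
\end{example}

\begin{example}
Let $p$ be odd, and take $\mathcal V^*=(F^*\Omega_{\PP^b})(p+1)$. The
sections of $\mathcal V^*$ are the linear syzygies of
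$z_0^p,\ldots,z_b^p$, and there are none. So $\pi(X)$ is trivial. The
restriction of $\mathcal V$ to $\PP^{b-1}$ has $\cO(-1)$ as a direct
summand. So $\pi(D)$ maps onto the fundamental group scheme of
$B\alpha(\cO_{\PP^{b-1}}(-1))$, which is infinite by Example \ref{ex1}.
\end{example}

\section{A degeneration of finite group schemes}\label{sec.deg}

Put $T=\mathbb G_m$. A morphism from a scheme with an action of $T$ is
called \textit{invariant} if it is equivariant for the trivial action
on the target. We first enlarge a given group scheme so that a
prescribed normal subgroup is killed by every invariant homomorphism.

\begin{lemma}\label{wreath}
Let $\widetilde H\to G$ be a surjective homomorphism of finite group
schemes with connected kernel $N$. There is a finite group scheme
$\Gamma\supset\widetilde H$ with an action of $T$ by automorphisms,
trivial on $\widetilde H$, and an invariant homomorphism
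$\psi:\Gamma\to G$ extending the given one, with the following
properties.
\begin{enumerate}
\item There are connected $T$--stable subgroup schemes $M_0$ and $A$ of
$\ker\psi$ such that the multiplication
$M_0\times\widetilde H\times A\to\Gamma$ is an isomorphism of schemes.
\item $k[M_0]^T=k[A]^T=k$.
\item Every invariant homomorphism from $\ker\psi$ to a finite group
scheme is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
As an algebra, $k[N]=k[y_1,\ldots,y_r]/(y_1^{q_1},\ldots,y_r^{q_r})$,
where the $q_i$ are powers of $p$ \cite[III, \S3, 6.3]{DG}. Choose a
power $q$ of $p$ with $q\geq q_i$ for all $i$. Put $A=\alpha_q^r$, with
$T$ acting by scalar multiplication.

Let $\Mor(A,\widetilde H)$ be the affine group scheme of finite type
that parametrizes morphisms of schemes $A\to\widetilde H$. The group
$A\rtimes T$ acts on it through translations and scalar multiplications
of $A$. This action fixes the subgroup $\widetilde H$ of constant
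morphisms. Let $M$ be the kernel of the $q$--th power Frobenius
homomorphism of the subgroup $\Mor(A,N)$. It is finite and connected,
it is normal in $\Mor(A,\widetilde H)\rtimes(A\rtimes T)$, and
$M\cap\widetilde H=N$. Let $M_0\subset M$ be the kernel of evaluation
at $0\in A$. Then $M\cdot\widetilde H=M_0\rtimes\widetilde H$. Define
$$
\Gamma\,:=\,(M\cdot\widetilde H)\rtimes A\, ,
$$
and let $\psi$ be the projection onto
$\Gamma/(M\rtimes A)=\widetilde H/N=G$. Then (1) holds.

A point of $M_0$ is given by $r$ polynomials on $A$ without constant
term. Their coefficients generate $k[M_0]$, and they have nonzero
weights, all of the same sign. The same is true of the coordinates of
$A$. This proves (2).

Let $\chi$ be an invariant homomorphism on $\ker\psi=M_0\cdot N\cdot A$.
By (2), it is trivial on $M_0$ and on $A$. Let $h\in M_0$ and $a\in A$
be points with values in some $k$--algebra. The morphism
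$x\mapsto h(x+a)$ is conjugate to $h$ under $A$, so $\chi$ kills it. It
is also the product of a point of $M_0$ and the constant $h(a)\in N$.
Hence $\chi(h(a))=1$. Apply this to
$$
h(x_1,\ldots,x_r)\,=\,(c_1x_1,\ldots,c_rx_r)\, ,\qquad
a=(a_1,\ldots,a_r)\, ,
$$
over the algebra $k[c_i,a_i]/(c_i^{q_i},a_i^q)$. The homomorphism from
$k[N]$ to this algebra given by $y_i\mapsto c_ia_i$ is injective. So
$\chi$ is trivial on $N$, and (3) follows.
\end{proof}

Keep this notation. Let $H\subset\widetilde H$ be a subgroup scheme
with the same $k$--points as $\widetilde H$. Its ideal
$J\subset k[\Gamma]$ is a nilpotent $T$--stable Hopf ideal. So
$$
\gr\Gamma\,:=\,\Spec\bigoplus_{j\geq 0}J^j/J^{j+1}
$$
is a finite group scheme with an action of $T$. The inclusion of the
summand $k[\Gamma]/J$ defines a surjective homomorphism
$\gr\Gamma\to H$.

\begin{lemma}\label{special}
If $H=\widetilde H$, then every invariant homomorphism from the kernel
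of $\gr\Gamma\to H$ to a finite group scheme is trivial.
\end{lemma}

\begin{proof}
Form $\gr M_0$ and $\gr A$ using the augmentation ideals. They map
homomorphically to the kernel in question. Under the isomorphism in
Lemma \ref{wreath}(1), the ideal $J$ is generated by these two
augmentation ideals. Hence the multiplication
$\gr M_0\times H\times\gr A\to\gr\Gamma$ is an isomorphism, and the
kernel is $\gr M_0\cdot\gr A$. By Lemma \ref{wreath}(2), neither factor
has a nonconstant invariant function.
\end{proof}

We now deform $\Gamma$ to $\gr\Gamma$ by a dilatation, in the sense of
\cite{WW}. Fix integers $a\geq 1$ and $b\geq 3$. Let $\mathcal B$ be
the weighted projective stack with coordinates $t,z_1,\ldots,z_b$ of
weights $1,a,\ldots,a$, and let $\mathcal B_0$ be the divisor $t=0$.
Let $C_j$ be a $T$--stable complement of $J^{j+1}$ in $J^j$. Since $J$
is a Hopf ideal,
\begin{equation}\label{rees}
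\sum_{j\geq 0}J^j\otimes\cO_{\mathcal B}(j\mathcal B_0)\,=\,
\bigoplus_{j\geq 0}C_j\otimes\cO_{\mathcal B}(j\mathcal B_0)
\end{equation}
is a locally free sheaf of Hopf algebras with an action of $T$. Its
spectrum is the constant group scheme $\Gamma$ outside $\mathcal B_0$,
and its fibers over $\mathcal B_0$ are isomorphic to $\gr\Gamma$.

Finally we twist by a $T$--torsor. Put $Q=\PP^2\times\PP^2$ and
$\xi=\cO_Q(1,-1)$, so that $H^0(Q,\xi^i)=0$ for all $i\neq 0$. The
\textit{twist} of a $T$--module $V=\bigoplus V_i$ is the bundle
$\bigoplus V_i\otimes\xi^i$ on $Q$. Its space of sections is $V^T$. In
particular, for a finite group scheme $\Delta$ with an action of $T$,
homomorphisms from the twist of $\Delta$ to $K\times Q$ correspond to
invariant homomorphisms $\Delta\to K$.

Put $\mathcal S=\mathcal B\times Q$ and
$\mathcal S_0=\mathcal B_0\times Q$. Twisting Eqn. \eqref{rees} gives a
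finite flat group scheme $\mathcal G$ over $\mathcal S$. Write
$\mathcal G_0$ for its restriction to $\mathcal S_0$. The inclusion
$k[G]\subset k[\Gamma]^T$ and the summand $k[\Gamma]/J$ give
homomorphisms
\begin{equation}\label{maps}
\mathcal G\,\longrightarrow\,G\times\mathcal S\, ,\qquad
\mathcal G_0\,\longrightarrow\,H\times\mathcal S_0\, .
\end{equation}
The second one is faithfully flat. Its composite with $H\to G$ is the
restriction of the first one, because $J\otimes\cO_{\mathcal B}$ maps
to zero in the restriction of Eqn. \eqref{rees} to $\mathcal B_0$.

\section{Realization of homomorphisms of fundamental group schemes}

We need to know the fundamental group scheme of a certain gerbe.

\begin{lemma}\label{gerbe}
Let $Z$ be a smooth projective variety, let $G$ be a finite quotient of
$\pi(Z)$, and let $P\to Z$ be the corresponding torsor. Let $H\to G$ be
a surjective homomorphism of finite group schemes. Then
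$\mathcal Z:=[P/H]$ is admissible, and
$\pi(\mathcal Z)=H\times_G\pi(Z)$.
\end{lemma}

\begin{proof}
The stack $\mathcal Z$ is a gerbe over $Z$, so it is smooth and
connected, and $P$ is a finite flat cover of it. The $H$--torsor
$P\to\mathcal Z$ and the projection to $Z$ define a homomorphism
$\pi(\mathcal Z)\to H\times_G\pi(Z)$. The stabilizer of the base point
is $N:=\ker(H\to G)$. It acts on the fibers of all torsors, and this
gives a homomorphism $i:N\to\pi(\mathcal Z)$ whose composite to $H$ is
the inclusion. It suffices to show that
$$
1\,\longrightarrow\,N\,\stackrel{i}{\longrightarrow}\,\pi(\mathcal Z)
\,\longrightarrow\,\pi(Z)\,\longrightarrow\,1
$$
is exact. Exactness on the left is clear. Exactness on the right holds
because the direct image of $\cO_{\mathcal Z}$ is $\cO_Z$.

Let $K$ be a finite quotient of $\pi(\mathcal Z)$ through which the
homomorphism to $H$ factors, and let $R\to\mathcal Z$ be its torsor.
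The inertia group of $\mathcal Z$ is the form of $N$ associated to $R$,
where $K$ acts on $N$ by conjugation through $H$. So the action of the
inertia group on $R$ is given by a $K$--equivariant morphism from $R$
to the affine scheme of homomorphisms $N\to K$. By Remark \ref{rem.st}
we have $H^0(R,\cO_R)=k$, so this morphism is constant. Its value is
the homomorphism $i_K:N\to K$ induced by $i$. Equivariance now shows
that $i_K(N)$ is normal in $K$. The inertia group acts trivially on the
torsor $R/i_K(N)$, which therefore descends to $Z$. Thus the kernel of
$\pi(\mathcal Z)\to\pi(Z)$ maps into $i_K(N)$ for every such $K$, and
so it equals $i(N)$.
\end{proof}

\begin{theorem}\label{thm2}
Let $n\geq 3$, and let $\varphi:\Pi'\to\Pi$ be a homomorphism of
profinite group schemes with finite kernel and with image of finite
index. Consider the following statements.
\begin{enumerate}
\item $\Pi$ is the fundamental group scheme of a smooth projective
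variety, and $\varphi$ is surjective with connected kernel.
\item $\varphi$ is isomorphic to $\rho$ for a smooth hyperplane section
$D$ of a smooth projective variety $X$ of dimension $n$.
\end{enumerate}
Then (1) implies (2). If $p$ is odd, they are equivalent.
\end{theorem}

\begin{proof}
Assume (2), with $p$ odd. Theorem \ref{thm1} shows that $\varphi$ is
surjective. By Grothendieck's theorem its kernel lies in the identity
component of $\Pi'$, so the kernel is connected.

Now assume (1), and write $\Pi=\pi(Z)$. Choose a finite quotient $H$ of
$\Pi'$ into which $\ker\varphi$ injects, and put $G=H/\ker\varphi$.
Then $\Pi'=H\times_G\Pi$. Let $P$ and $\mathcal Z$ be as in Lemma
\ref{gerbe}. That lemma identifies $\varphi$ with
$\pi(\mathcal Z)\to\pi(Z)$.

Perform the construction of Section \ref{sec.deg} with
$\widetilde H=H$, $a=1$ and $b>2n$. Thus $\mathcal B=\PP^b$, and
$\mathcal B_0$ is a hyperplane. Both homomorphisms in Eqn. \eqref{maps}
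are now faithfully flat. Let $\mathcal K$ and $\mathcal K_0$ be their
kernels, which are finite and flat. Put
$$
\mathcal X\,:=\,[(P\times\mathcal S)/\mathcal G]\, ,\qquad
\mathcal D\,:=\,[(P\times\mathcal S_0)/\mathcal G_0]\, ,
$$
where $\mathcal G$ acts on $P$ through $G$. We have a commutative
diagram
\begin{equation}\label{diag}
\begin{matrix}
\mathcal D&\longrightarrow&\mathcal Z\times\mathcal S_0&
\longrightarrow&\mathcal Z\\
\Big\downarrow&&\Big\downarrow&&\Big\downarrow\\
\mathcal X&\longrightarrow&Z\times\mathcal S&\longrightarrow&Z
\end{matrix}
\end{equation}
The two horizontal arrows on the left are gerbes, whose relative
inertia groups are forms of $\mathcal K_0$ and $\mathcal K$
respectively. In particular $\mathcal X$ is admissible and smooth over
$\PP^b$, and $\mathcal D$ is a smooth connected divisor on it.

We claim that all horizontal arrows in Eqn. \eqref{diag} are
$\pi$--equivalences. For the two on the right this follows from Lemma
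\ref{ci}. For the two on the left, we must show that the relative
inertia group acts trivially on every $K$--torsor.

A $K$--torsor on $\mathcal X$ is a $\mathcal G$--equivariant
$K$--torsor on $P\times\mathcal S$. Take $k$--points $z\in P$ and
$y\in\mathcal B\setminus\mathcal B_0$. The torsor is trivial over
$\{z\}\times\{y\}\times Q$, and there $\mathcal K$ is the twist of
$\ker\psi$. So $\mathcal K$ acts there through an invariant
homomorphism $\ker\psi\to K$, which is trivial by Lemma
\ref{wreath}(3). Thus the relative inertia group acts trivially at all
$k$--points of a dense open substack of $\mathcal X$. This group is
finite and flat, so triviality of its action is the vanishing of a
homomorphism of vector bundles on $\mathcal X$. Since $\mathcal X$ is
reduced, the action is trivial everywhere. The same argument applies to
$\mathcal D$, with $y\in\mathcal B_0$ and with Lemma \ref{special} in
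place of Lemma \ref{wreath}(3). This proves the claim.

So $\pi(\mathcal D)\to\pi(\mathcal X)$ is isomorphic to $\varphi$.
Proposition \ref{approx}, applied to the smooth morphism
$\mathcal X\to\PP^b$, gives a smooth variety $X\subset\PP^b$ whose
hyperplane section $D=X\cap\mathcal B_0$ satisfies (2).
\end{proof}

To obtain homomorphisms that are not surjective, we take the weight $a$
to be large. The low multiples of $\mathcal B_0$ then do not move, so
Theorem \ref{thm1} is no longer an obstruction.

\begin{theorem}\label{thm3}
Let $n\geq 3$, and let $\varphi:H\to G$ be a homomorphism of finite
group schemes. There is a smooth projective variety $X$ of dimension
$n$ with a smooth ample divisor $D$ for which $\rho$ is isomorphic to
$\varphi$ if and only if $\varphi$ induces an isomorphism
$H/H^0\to G/G^0$.
\end{theorem}

\begin{proof}
The condition is necessary by Grothendieck's theorem. Assume that it
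holds, and put
$$
\widetilde H\,:=\,H\times_{G/G^0}G\, .
$$
The projection $\widetilde H\to G$ is surjective with kernel $H^0$. The
graph of $\varphi$ embeds $H$ in $\widetilde H$ as a subgroup scheme
with the same $k$--points. Perform the construction of Section
\ref{sec.deg} with these data, taking $b>2n$ and choosing $a$ so that
$J^a=0$. Put
$$
\mathcal X\,:=\,B\mathcal G\, ,\qquad\mathcal D\,:=\,B\mathcal G_0\, .
$$
By Lemma \ref{ci} and Lemma \ref{wps}, the stacks $\mathcal S$ and
$\mathcal S_0$ are admissible with trivial fundamental group schemes.
So Eqn. \eqref{BG} applies to both $\mathcal X$ and $\mathcal D$.

For $0<j<a$, the space $H^0(\mathcal B,\cO(j))$ is spanned by $t^j$,
and $H^0(\mathcal B_0,\cO(j))=0$. Also $C_j=0$ for $j\geq a$. Therefore
Eqn. \eqref{rees} gives
$$
H^0(\mathcal S,\,\cO_{\mathcal G})\,=\,k[\Gamma]^T\, ,\qquad
H^0(\mathcal S_0,\,\cO_{\mathcal G_0})\,=\,k[H]\, .
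$$
By the first equality, a homomorphism $\mathcal G\to K\times\mathcal S$
is induced by an invariant morphism $\Gamma\to K$. Restricting to a
point outside $\mathcal S_0$ shows that this morphism is a
homomorphism. By Lemma \ref{wreath}(3), it factors uniquely through
$G$. By the second equality, a homomorphism
$\mathcal G_0\to K\times\mathcal S_0$ factors uniquely through a
homomorphism $H\to K$. Hence the homomorphisms in Eqn. \eqref{maps}
identify $\pi(\mathcal D)\to\pi(\mathcal X)$ with $\varphi$.

The morphism $g=(t^a:z_1:\cdots:z_b):\mathcal X\to\PP^b$ is flat, and
$a\mathcal D$ is the inverse image of a hyperplane. Let $(X,D)$ be the
pair given by Proposition \ref{approx}. Since $X\to\PP^b$ is finite,
$D$ is ample. The homomorphism $\rho$ for this pair is isomorphic to
$\varphi$.
\end{proof}

\end{document}
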